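# Threshold resonances of Pauli and Dirac operators with magnetic fields of variable direction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the three-dimensional Pauli and Dirac operators near their thresholds $0$ and $\pm m$ when the direction of the magnetic field is not constant. Our class contains every field with a non-zero limit at infinity, and every bounded field with $\limsup|(B_1,B_2)|<2\liminf B_3$. We continue the resolvents meromorphically and prove that an electric potential of definite sign, of any strength, creates infinitely many resonances at each threshold. For a compactly supported potential, the counting function lies between $c\,\Phi(r)$ and $C\,\Phi(r)^2$, where $\Phi(r)=|\ln r|/\ln|\ln r|$. Both orders are optimal. The law $\Phi$, known for fields of constant direction, survives every compactly supported deformation of the field. The order $\Phi^2$ is reached for a dense set of small shears of a constant field.

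## 1. Introduction

The purpose of this article is to count the resonances and eigenvalues that an electric potential creates at the thresholds of the Pauli and Dirac operators, in magnetic fields that allow no separation of variables.

In a constant field, an attractive potential binds infinitely many states [AHS]. For compactly supported potentials their number is governed by
$$\Phi(r):=\frac{|\ln r|}{\ln|\ln r|},$$
see [RW, MR, FP]. Bony, Bruneau and Raikov [BBR1, BBR2] proved that resonances accumulate in the same way. For non-constant fields $(0,0,b(x_1,x_2))$, eigenvalues were counted in [IT] and the spectral shift function was analysed in [Ra, Ti]. For such fields Sambou [Sa] defined the resonances near $0$ and $\pm m$, and counted them for potentials of definite sign outside a discrete set of coupling constants.

All these works use the constant direction of the field to split off a one-dimensional Laplacian. Semiclassical methods give eigenvalue asymptotics in variable fields for slowly varying potentials [Iv]. To our knowledge, threshold resonances have not been defined for fields of variable direction, and the effect of a compactly supported potential was unknown.

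We replace separation of variables by the fact that slow massless particles travel along the field in one direction only. For constant fields this is the chirality of the lowest Landau level [NN].

Let $A\in C^1(\mathbb R^3,\mathbb R^3)$ and $B=\operatorname{curl}A$. We always assume $\beta:=\sup|B|<\infty$. Write $x=(x_\perp,x_3)$, $B=(B_\perp,B_3)$ and $\Pi=-i\nabla-A$, and let $\sigma$ be the vector of Pauli matrices. The Weyl operator $\mathcal D=\sigma\cdot\Pi$ is essentially self-adjoint on $C_0^\infty(\mathbb R^3,\mathbb C^2)$, and
$$\Pi\times\Pi=iB,\qquad \mathcal D^2=\Pi^2-\sigma\cdot B. \tag{1.1}$$
The free Pauli and Dirac operators are
$$H_0=\mathcal D^2,\qquad D_0=\begin{pmatrix}m&\mathcal D\\ \mathcal D&-m\end{pmatrix},\quad m>0 .$$

**Definition 1.1.** The field $B$ is *chiral* if there are a real function $h\in C^1(\mathbb R^3)$ with $|\nabla h|\le1$, constants $\epsilon_0>0$ and $c_0\in(0,1]$, and a ball, such that, with $\mathsf j:=\sigma\cdot\nabla h$,
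$$\|\mathcal D\psi\|\le\epsilon_0\|\psi\|\quad\Longrightarrow\quad\langle \mathsf j\psi,\psi\rangle\ge c_0\|\psi\|^2 \tag{1.2}$$
for all $\psi\in C_0^\infty$ supported outside this ball.

This property is unaffected by changing $B$ on a compact set. In particular, closed field lines and square-integrable zero modes are allowed.

As in [Ra, Sa], a function $b$ on $\mathbb R^2$ is *admissible* if $b=b_0+\Delta\tilde\varphi$, where $b_0>0$ and $\tilde\varphi\in C^2$ is bounded with its derivatives up to order two. Put $\zeta(b)=2b_0e^{-2\operatorname{osc}\tilde\varphi}$. By [Ra, §2.2], in the plane $\Pi_1^2+\Pi_2^2+b\ge\zeta(b)$, and $\Pi_1^2+\Pi_2^2-b$ has spectrum in $\{0\}\cup[\zeta(b),\infty)$. In a suitable gauge, the kernel of the latter consists of the $L^2$ functions
$$g(x_1+ix_2)\,e^{-b_0|x_\perp|^2/4-\tilde\varphi},\qquad g\text{ entire}. \tag{1.3}$$

**Proposition 1.2.** *The field $B$ is chiral in each of the following cases, with $h=x_3$ in the first two.*

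(a) *$\limsup_{|x|\to\infty}|B_\perp|<2\liminf_{|x|\to\infty}B_3$.*

(b) *Each $B_3(\cdot,x_3)$ is admissible, and $\limsup_{|x|\to\infty}|B_\perp|<\inf_{x_3}\zeta(B_3(\cdot,x_3))$.*

(c) *$B=\lambda B^0$ with $\lambda$ large, where $B^0$ is bounded and Lipschitz and $\inf B^0\cdot\nabla h>0$.*

After a rotation, (a) covers every field with a non-zero limit at infinity, with no rate of convergence. Case (b) contains the fields of [Sa]. In (c) there need be no preferred direction.

Several tools are adapted from other settings. Condition (1.2) is a positive commutator estimate like those used for quantum Hall edge states [FGW], and we combine it with Combes–Thomas weights [CT]. Lemma 3.3 uses the convexity method of Agmon and Nirenberg [AN]. Lemma 3.5 is a Vafa–Witten type bound [VW], derived from an index of Callias type [Ca]. The reduction to finite determinants follows [BBR1, Sa]. The use of plurisubharmonic functions, and of complex perturbations that shift angular momentum, goes back to Christiansen [Ch1, Ch2].

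Section 2 states the results. Section 3 constructs a space of generalized zero modes and studies Toeplitz-type operators on it. Sections 4 and 5 treat the Pauli and Dirac operators. Proposition 1.2 is proved in the appendix. The letters $c,C$ denote positive constants that may change from line to line.

## 2. Statement of the main results

Let $B$ be chiral. Let $V$ be a measurable Hermitian matrix potential, of size $2$ or $4$, with
$$\|V(x)\|\le C\langle x\rangle^{-\alpha}e^{-\gamma|h(x)|},\qquad \alpha,\gamma>0. \tag{2.1}$$
For $h=x_3$ this is the class of [Sa]. Put $H=H_0+V$ and $D=D_0+V$. The three thresholds are treated together, with the following notation.

- For $H$ at $0$: $z(k)=k^2$, $\mu=\frac12$ and $U=|V|$.
- For $D$ at $\pm m$: $z(k)=\pm\sqrt{m^2+k^2}$, $\mu=\pm m$, and $U$ is the upper ($+$) or lower ($-$) diagonal $2\times2$ block of $|V|$.

For $s\in\mathbb Z$ let $\chi_s$ be the indicator function of $\{s\le h<s+1\}$, and set
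$$\mathcal Z=\Big\{\psi:\ \mathcal D\psi=0,\ \ \sup_s\|\chi_s\psi\|<\infty,\ \ \psi\perp\ker\mathcal D\Big\},\qquad \|\psi\|_{\mathcal Z}^2=\langle\chi_0\,\mathsf j\psi,\psi\rangle .$$
Here $\ker\mathcal D$ is the kernel in $L^2$. We show in Section 3 that the orthogonality makes sense and that the current $\|\psi\|^2_{\mathcal Z}$ makes $\mathcal Z$ a Hilbert space. The formula
$$\langle T_U\psi,\psi\rangle_{\mathcal Z}=\int_{\mathbb R^3}\langle U\psi,\psi\rangle\,dx$$
defines a compact operator $T_U\ge0$ on $\mathcal Z$. Let $\lambda_n(T_U)$ be its eigenvalues in decreasing order, and $n_+(s,T_U)$ the number of those exceeding $s$.

**Theorem 2.1 (Continuation and reduction).** *For small $\delta>0$, the resolvent of $H$ or $D$ at $z(k)$, multiplied on both sides by $e^{-\delta|h|}$, continues meromorphically from $\operatorname{Im}k>0$ to a punctured neighbourhood of $0$. Fix a small $r_0>0$, and let $N(r)$ be the number of its poles (the resonances) in $r<|k|\le r_0$, with the multiplicities of Definition 4.1. For small $r$:*

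(i) *One has*
$$\int_r^{r_0}N(t)\frac{dt}t\le\int_r^\infty n_+(t,T_U)\frac{dt}t+C\,n_+(r/C,T_U)+C|\ln r| .$$

(ii) *If $\pm V\ge0$, at least $n_+(Cr,T_U)-C$ of these resonances lie on the half-line $\mp i\mu(0,\infty)$. Hence the two integrals in (i) differ by $O(n_+(r/C,T_U)+|\ln r|)$.*

**Theorem 2.2 (Accumulation).** *For small $r$:*

(i) *If $V$ has definite sign and $U\ge c$ on some ball, then $N(r)\ge c\,\Phi(r)$.*

(ii) *If $V$ has compact support, whatever its sign, then $N(r)\le C\,\Phi(r)^2$.*

(iii) *If $h=x_3$, then $N(r)\le Cr^{-2/\alpha}$. If also $V$ has definite sign and $U\ge c\langle x\rangle^{-\alpha}$ on a slab $a<x_3<a'$, then $N(r)\ge cr^{-2/\alpha}$.*

**Theorem 2.3 (Both orders occur).** *Let $V$ have compact support and definite sign, with $U\ge c$ on some ball.*

(i) *If $B=(0,0,b(x_\perp))$ outside a compact set, with $b$ admissible, then*
$$N(r)=\Phi(r)(1+o(1)),\qquad r\searrow0 .$$

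(ii) *Fix $b_0>0$ and an integer $K\ge1$. Let $\mathcal X_K$ be the space of real $w\in C^K(\mathbb R^2)$ with $\|w\|_K:=\max_{|\nu|\le K}\sup\langle x_\perp\rangle^K|\partial^\nu w|<\infty$. For $w$ in a dense subset of a ball centred at $0$ in $\mathcal X_K$, independent of $V$, the field $B=(\partial_2w,-\partial_1w,b_0)$ is chiral and*
$$\limsup_{r\searrow0}\frac{N(r)}{\Phi(r)^2}>0,\qquad N(r)\ge c\,\frac{|\ln r|^2}{(\ln|\ln r|)^6}\quad\text{for all small }r .$$

**Remark 2.4.** No coupling constant is excluded. If $\mu V\le0$, the resonances in Theorem 2.1(ii) are discrete eigenvalues, and Theorems 2.2 and 2.3 hold for the eigenvalue counting function as well. Thus an arbitrarily weak potential well binds infinitely many states in every chiral field.

**Remark 2.5.** For an admissible field $(0,0,b)$, the operator $T_U$ is the Toeplitz operator used in [Ra, Sa], see §3.1. Theorem 2.3(i) extends the compact-support asymptotics of those papers to local deformations of any size. Theorem 2.3(ii) shows that these asymptotics are unstable, even among fields that are independent of $x_3$ and have constant $B_3$.

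## 3. Definitions and auxiliary results

### 3.1. The Weyl operator near zero energy

Fix $0<\delta\le\min(1,\epsilon_0/4,\gamma/2)$. Put $\mathcal F=e^{-\delta|h|}L^2$, and let $P$ be the orthogonal projection onto $\ker\mathcal D$.

**Lemma 3.1.** *The space $\ker\mathcal D$ is finite-dimensional and contained in $\mathcal F$. Near $k=0$ there are meromorphic families of bounded operators on $e^{\pm\delta h}L^2$,*
$$G_\pm(k)=-P/k+G_\pm+O(k),$$
*which agree on $\mathcal F$ with $(\mathcal D-k)^{-1}$ for $\pm\operatorname{Im}k>0$. Moreover $PG_\pm=0$, $\mathcal DG_\pm=1-P$, and*
$$G_\pm\mathcal D\phi=(1-P)\phi\quad\text{whenever }\phi,\ \mathcal D\phi\in e^{\pm\delta h}L^2 . \tag{3.1}$$
*With $v=\langle x\rangle^{-\alpha/2}e^{-\delta|h|}$, the operators $vG_\pm(k)v$ are compact on $L^2$.*

*Proof.* Let $L=\mathcal D-i\delta\,\mathsf j$ on $\operatorname{Dom}\mathcal D$. Formally $L=e^{-\delta h}\mathcal De^{\delta h}$. For $\tau\ge0$ and normalized $\psi\in C_0^\infty$ supported outside the ball of Definition 1.1, we claim
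$$\|(L-i\tau)\psi\|\ge c_0\delta,\qquad\|(L^*+i\tau)\psi\|\ge c_0\delta. \tag{3.2}$$
If one of these fails, pairing with $\psi$ and taking the imaginary part gives $\delta\langle\mathsf j\psi,\psi\rangle+\tau<c_0\delta$. Then $\tau<2\delta$, so $\|\mathcal D\psi\|\le4\delta\le\epsilon_0$. Now (1.2) gives $\langle\mathsf j\psi,\psi\rangle\ge c_0$, a contradiction.

Let $\Omega=\{k:\operatorname{dist}(k,i[0,\infty))<c_0\delta\}$. For $k\in\Omega$, a cutoff turns (3.2) into
$$\|\psi\|\le C_k\|(L-k)\psi\|+C_k\|\psi\|_{L^2(\mathbb B)},\qquad\psi\in\operatorname{Dom}\mathcal D,$$
with a fixed ball $\mathbb B$, and likewise for the adjoint. Since $\operatorname{Dom}\mathcal D\subset H^1_{\rm loc}$, the operator $L-k$ is Fredholm. It is invertible for $\operatorname{Im}k>\delta$. So $(L-k)^{-1}$ is meromorphic in $\Omega$, with principal parts of finite rank. Set
$$G_+(k)=e^{\delta h}(L-k)^{-1}e^{-\delta h},\qquad G_-(k)=e^{-\delta h}(L^*-k)^{-1}e^{\delta h}.$$

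Let $\operatorname{Im}k>\delta$. The identity $G_+(k)=(\mathcal D-k)^{-1}$ is obvious if $h$ is replaced by $\max(-n,\min(h,n))$. Letting $n\to\infty$ gives it between compactly supported functions. It extends to $\Omega\cap\{\operatorname{Im}k>0\}$ by analyticity, and to $\mathcal F$ by density. Taking adjoints gives the statement for $G_-$.

By the spectral theorem, $-i\tau(\mathcal D-i\tau)^{-1}\to P$ strongly as $\tau\searrow0$. So the pole at $0$ is at most simple, with residue $-P$. Thus $e^{-\delta h}Pe^{\delta h}$ is bounded and of finite rank, which gives the assertions on $\ker\mathcal D$. The remaining identities are those satisfied by the reduced resolvents of $L$ and $L^*$ at $0$. Compactness follows from Rellich's theorem. ∎

Define $\Gamma=-i(G_+-G_-)$. As forms on $\mathcal F$,
$$\Gamma=\lim_{\tau\searrow0}2\tau(\mathcal D^2+\tau^2)^{-1}(1-P)\ge0. \tag{3.3}$$
We also have $\mathcal D\Gamma=0$, $P\Gamma=0$ and
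$$\|\chi_sG_\pm\chi_t\|\le Ce^{\pm\delta(s-t)},\qquad s,t\in\mathbb Z. \tag{3.4}$$

**Lemma 3.2.** *The space $\mathcal Z$ is a Hilbert space, and $\sup_s\|\chi_s\psi\|\le C\|\psi\|_{\mathcal Z}$. For $f\in\mathcal F$ one has $\Gamma f\in\mathcal Z$ and $\langle\psi,\Gamma f\rangle_{\mathcal Z}=\langle\psi,f\rangle$. Every $\psi\in e^{\delta|h|}L^2$ with $\mathcal D\psi=0$ and $P\psi=0$ belongs to $\mathcal Z$.*

*Proof.* Let $\mathcal Z'$ be the completion of $\Gamma\mathcal F$ for the scalar product $\langle\Gamma f,\Gamma g\rangle'=\langle\Gamma f,g\rangle$. By the Cauchy–Schwarz inequality, $\mathcal Z'$ is a space of functions in $e^{\delta|h|}L^2$, on which
$$\langle\psi,\Gamma f\rangle'=\langle\psi,f\rangle,\qquad\|\chi_s\psi\|\le\|\chi_s\Gamma\chi_s\|^{1/2}\|\psi\|'\le C\|\psi\|'.$$
Hence $\mathcal Z'\subset\mathcal Z$.

Conversely, let $\psi$ be as in the last assertion, which covers every element of $\mathcal Z$. With $\eta=\max(0,\min(h,1))$ we have $\mathcal D(\eta\psi)=-i\chi_0\mathsf j\psi$. Apply (3.1) to $\eta\psi$ with the sign $+$ and to $(1-\eta)\psi$ with the sign $-$, and add. This gives $\psi=\Gamma\chi_0\mathsf j\psi$. So $\psi\in\mathcal Z'$ and $\langle\psi,\psi\rangle'=\langle\psi,\chi_0\mathsf j\psi\rangle$. ∎

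The map $\psi\mapsto U^{1/2}\psi$ from $\mathcal Z$ to $L^2$ therefore has adjoint $\Gamma U^{1/2}$. So $T_U$ is compact and has the same non-zero eigenvalues as $U^{1/2}\Gamma U^{1/2}$. For a set $E$ we write $T_E=T_{\mathbf 1_E}$.

Consider an admissible field $(0,0,b)$, and let $p$ project onto the space (1.3). Separation of variables in (3.3) gives $P=0$ and $\Gamma(f_1,f_2)=(p\int f_1\,dx_3,\,0)$. Thus $\mathcal Z$ is the range of $p$, and $T_U=pWp$ with $W=\int U_{11}\,dx_3$.

### 3.2. Local estimates

The constants in this subsection do not depend on the centre $y$ of the balls $\mathbb B(y,\rho)$. Solutions of $\mathcal D\psi=0$ belong to $W^{2,q}_{\rm loc}$ for every finite $q$. Let $M(\rho)$ be the mean of $|\psi|^2$ over $\partial\mathbb B(y,\rho)$.

**Lemma 3.3.** *If $\mathcal D\psi=0$ in $\mathbb R^3$ and $\psi\not\equiv0$, then $\mathfrak m(\rho):=\ln M(\rho)+\beta\rho^2/2$ is a finite, convex, non-decreasing function of $\ln\rho$.*

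*Proof.* Take $y=0$ and $t=\ln|x|$. Put $\nabla_t=ix\cdot\Pi=\partial_t-ix\cdot A$ and $\Lambda=\sigma\cdot(x\times\Pi)$. The operator $\Lambda$ is tangential, and symmetric on each sphere. Since $i(\sigma\cdot x)\mathcal D=\nabla_t-\Lambda$, we have $\nabla_t\psi=\Lambda\psi$. By (1.1),
$$[\nabla_t,\Lambda]=\sigma\cdot\big(x\times(x\times B)\big),$$
which has norm at most $\beta e^{2t}$. Differentiate in $t$, using scalar products for the normalized measure on the sphere:
$$M'=2\langle\Lambda\psi,\psi\rangle,\qquad M''\ge4\|\Lambda\psi\|^2-2\beta e^{2t}M .$$
As $M'^2\le4\|\Lambda\psi\|^2M$, we get $(\ln M)''\ge-2\beta e^{2t}$ wherever $M>0$. A convex function cannot tend to $-\infty$ at a finite point, so $M$ never vanishes. Finally $\mathfrak m$ is bounded above as $t\to-\infty$, so it is non-decreasing. ∎

By monotonicity, $M(\rho)\le C_\rho\int_{\mathbb B(y,3\rho/2)}|\psi|^2$ and $|\psi(y)|^2\le C\int_{\mathbb B(y,1)}|\psi|^2$. With Lemma 3.2,
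$$\sup|\psi|\le C\|\psi\|_{\mathcal Z},\qquad\psi\in\mathcal Z. \tag{3.5}$$
For $0<\rho<R$, convexity at the radii $\rho/2,R,2R$ gives $C$ and $\vartheta\in(0,1)$, depending on $\rho$ and $R$, such that
$$\|\psi\|_{L^2(\mathbb B(y,R))}\le C\,\|\psi\|_{L^2(\mathbb B(y,\rho))}^{\vartheta}\,\|\psi\|_{L^2(\mathbb B(y,3R))}^{1-\vartheta}. \tag{3.6}$$

**Lemma 3.4.** *Fix $\rho>0$. For each $y$ and each integer $\ell\ge0$ there is a closed subspace of $\mathcal Z$, of codimension at most $2\ell^2$, on which*
$$\int_{\mathbb B(y,\rho)}|\psi|^2\le Ce^{\beta R^2/2}(\rho/R)^{\ell-C}M(R)\qquad\text{for all }R\ge\rho .$$

*Proof.* Let $\mathbb B=\mathbb B(y,\rho)$, and let $\tilde\psi$ be $\psi$ in the radial gauge centred at $y$. In this gauge the vector potential is at most $\beta\rho$ on $\mathbb B$. Require both components of $\tilde\psi|_{\partial\mathbb B}$ to be orthogonal to the spherical harmonics of degree less than $\ell$. By Dirichlet's principle, $\int_{\mathbb B}|\nabla\tilde\psi|^2\ge4\pi\rho\,\ell M(\rho)$.

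By (1.1),
$$\tfrac12\Delta|\psi|^2=|\Pi\psi|^2-\langle\sigma\cdot B\psi,\psi\rangle\ge\tfrac12|\nabla\tilde\psi|^2-C|\psi|^2 .$$
Integrate over $\mathbb B$ and use $\int_{\mathbb B}|\psi|^2\le CM(\rho)$, which follows from Lemma 3.3. We obtain $\rho\,\partial_\rho M\ge(\ell-C)M$. By convexity, $\mathfrak m(R)\ge\mathfrak m(\rho)+(\ell-C)\ln(R/\rho)$. ∎

The next lemma holds for every magnetic field. It is the reason why $\mathcal Z$ is non-trivial.

**Lemma 3.5.** *For every ball of radius $R$ there is a non-zero $\phi\in\operatorname{Dom}\mathcal D$, supported in that ball, with $\|\mathcal D\phi\|\le18R^{-1}\|\phi\|$.*

*Proof.* Centre the ball at $0$, and cut off $A$ outside it so that $A$ is bounded. For $\omega>0$ consider
$$Q=\mathcal D\otimes1+i\omega\,1\otimes(\sigma\cdot x)$$
in $L^2(\mathbb R^3,\mathbb C^2\otimes\mathbb C^2)$, with domain $\{\psi\in H^1:|x|\psi\in L^2\}$. Let $\Sigma=\sum_l\sigma_l\otimes\sigma_l$. Its eigenvalues are $-3$ (simple) and $1$. Then
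$$\|Q\psi\|^2=\|\mathcal D\psi\|^2+\omega^2\||x|\psi\|^2+\omega\langle\Sigma\psi,\psi\rangle,$$
and the same holds for $Q^*$ with $-\Sigma$.

The lowest eigenvalue of $-\Delta+\omega^2|x|^2$ is $3\omega$, and it is simple. So for $A=0$ the operator $Q$ is Fredholm of index $1$. Its domain embeds compactly in $L^2$, so the index is $1$ for every bounded $A$. Hence there is a normalized $\psi\in\ker Q$, and
$$\|\mathcal D\psi\|^2+\omega^2\||x|\psi\|^2\le3\omega .$$

Take $\omega=48/R^2$. Then $\|\mathcal D\psi\|\le12/R$ and $\int_{|x|>R/2}|\psi|^2\le\frac14$. Let $\eta\in C_0^\infty(\mathbb B(0,R),[0,1])$ equal $1$ on $\mathbb B(0,R/2)$, with $|\nabla\eta|\le3/R$. Then $\|\mathcal D\eta\psi\|\le15/R$ and $\|\eta\psi\|\ge\sqrt3/2$. One of the two $\mathbb C^2$-valued components of $\eta\psi$ has the required property. ∎

### 3.3. Toeplitz-type operators

Lemma 3.4 with $R=\max(\rho,\sqrt\ell)$ and (3.5) give, uniformly in $y$,
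$$\lambda_{2\ell^2+1}(T_{\mathbb B(y,\rho)})\le C^\ell\,\ell^{-\ell/2},\qquad\ell\ge1. \tag{3.7}$$

**Lemma 3.6.** *For each $\rho>0$ there is $c>0$ such that $n_+(c,T_E)\ge c\,\nu/\|T_E\|$ whenever $E$ is a union of $\nu$ disjoint balls of radius $\rho$.*

*Proof.* We first show that $a:=\inf_y\|T_{\mathbb B(y,\rho)}\|>0$. Let $\mathbb B=\mathbb B(y,R)$, and write
$$G_+=\sum_{s\le t}\chi_sG_+\chi_t+\sum_{s>t}\chi_sG_-\chi_t+i\sum_{s>t}\chi_s\Gamma\chi_t .$$
By (3.4) and Schur's test, the first two sums are bounded on $L^2$. The ball meets at most $2R+2$ of the layers. Hence
$$\|\mathbf 1_{\mathbb B}G_+\mathbf 1_{\mathbb B}\|\le C_1+(2R+2)^2\|T_{\mathbb B}\|,$$
with $C_1$ independent of $y$ and $R$.

Fix $R=72C_1$. For large $|y|$ we have $\|P\mathbf 1_{\mathbb B}\|\le\frac12$. Applying (3.1) to the function of Lemma 3.5 then gives $\|\mathbf 1_{\mathbb B}G_+\mathbf 1_{\mathbb B}\|\ge R/36=2C_1$. So $\|T_{\mathbb B(y,R)}\|\ge c$ for large $|y|$, and for all $y$ after enlarging $R$. By (3.5) and (3.6), $a>0$.

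It follows that $\operatorname{Tr}T_E\ge a\nu$. By (3.7) there is $d$ such that each $T_{\mathbb B(y,\rho)}$ is the sum of an operator of rank at most $d$ and a non-negative operator of trace at most $a/2$. So the eigenvalues of $T_E$ after the first $d\nu$ have sum at most $a\nu/2$. Among the first $d\nu$, those not exceeding $a/(4d)$ have sum at most $a\nu/4$. The others therefore have sum at least $a\nu/4$, and each is at most $\|T_E\|$. ∎

**Proposition 3.7.** *Let $U\ge0$ satisfy (2.1). For small $s$:*

(i) *If $U\ge c$ on a ball, then $n_+(s,T_U)\ge c\,\Phi(s)$.*

(ii) *If $U$ has compact support, then $n_+(s,T_U)\le C\,\Phi(s)^2$.*

(iii) *If $h=x_3$, then $n_+(s,T_U)\le Cs^{-2/\alpha}$. If also $U\ge c\langle x\rangle^{-\alpha}$ on a horizontal slab, then $n_+(s,T_U)\ge cs^{-2/\alpha}$.*

*Proof.* (i) Let $U\ge c$ on $\mathbb B(y,\rho)$, and let $R$ be large. The ball $\mathbb B(y,R)$ contains $cR^3$ disjoint unit balls, and $\|T_{\mathbb B(y,R)}\|\le CR$ by Lemma 3.2. By Lemma 3.6 there is a subspace of $\mathcal Z$ of dimension at least $cR^2$ whose unit vectors satisfy $\int_{\mathbb B(y,R)}|\psi|^2\ge c$.

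For such a vector, $M\ge cR^{-3}$ at some radius below $R$, so $\mathfrak m(R)\ge-C\ln R$. Also $\mathfrak m(2R)\le CR^2$ by (3.5). Convexity gives $\mathfrak m(\rho/2)\ge-CR^2\ln R$. By the min-max principle, $\lambda_n(T_U)\ge e^{-Cn\ln n}$ for large $n$, which is (i).

(ii) This follows from (3.7).

(iii) We have $U\le\sum_{y\in\mathbb Z^3}u_y\mathbf 1_{\mathbb B(y,1)}$ with $u_y=C\langle y_\perp\rangle^{-\alpha}e^{-2\delta|y_3|}$. Let $\ell_y$ be the least non-negative integer with $2^{-\ell_y}u_y\le se^{-\delta|y_3|}$. The number of $y$ with $\ell_y>n$ is $O((2^ns)^{-2/\alpha})$, so $\sum_y\ell_y^2\le Cs^{-2/\alpha}$. Apply Lemma 3.4 at each $y$, with $\rho=1$ and $R=2$. On a subspace of codimension at most $Cs^{-2/\alpha}$,
$$\langle T_U\psi,\psi\rangle_{\mathcal Z}\le Cs\sum_ye^{-\delta|y_3|}\int_{\mathbb B(y,3)}|\psi|^2\le Cs\|\psi\|_{\mathcal Z}^2 .$$

For the lower bound, let $E$ be a union of $cR^2$ disjoint balls of fixed radius, inside both the slab and $\mathbb B(0,R)$. Then $\|T_E\|\le C$ and $T_U\ge cR^{-\alpha}T_E$. Lemma 3.6 gives $n_+(cR^{-\alpha},T_U)\ge cR^2$. ∎

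## 4. Resonances near $0$ of the Pauli operator

### 4.1. Resonances

By Lemma 3.1, $(H_0-k^2)^{-1}$ continues from $\operatorname{Im}k>0$ as
$$R_0(k)=\frac{G_+(k)-G_-(-k)}{2k}=-\frac P{k^2}+\frac{i\Gamma}{2k}+O(1). \tag{4.1}$$
Put $k=i\kappa$. Then
$$|V|^{1/2}R_0(i\kappa)|V|^{1/2}=\frac{\mu}{\kappa}\mathcal B+\frac{\mathcal P}{\kappa^2}+\mathcal A(\kappa). \tag{4.2}$$
Here $\mathcal B\ge0$ has the same non-zero eigenvalues as $T_U$, and $\mathcal P$ is self-adjoint of finite rank. The function $\mathcal A$ is compact-valued and holomorphic near $0$. It is self-adjoint for $\kappa>0$, hence for all small real $\kappa$.

Let $J=\operatorname{sign}V$, taking $J=\pm1$ when $\pm V\ge0$, and set
$$F(\kappa)=I+J|V|^{1/2}R_0(i\kappa)|V|^{1/2}.$$
For $\operatorname{Im}k>0$ and $z(k)\notin\mathbb R$, the resolvent $R=(H-z(k))^{-1}$ satisfies
$$F^{-1}=I-J|V|^{1/2}R|V|^{1/2},\qquad R=R_0-R_0|V|^{1/2}F^{-1}J|V|^{1/2}R_0 .$$
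By the analytic Fredholm theorem, $e^{-\delta|h|}Re^{-\delta|h|}$ continues meromorphically to a punctured disc. Its poles are exactly the points where $F$ is not invertible.

**Definition 4.1.** These poles are the resonances. As in [Sa], the multiplicity of a resonance is the index $\frac1{2\pi i}\operatorname{Tr}\oint F'F^{-1}d\kappa$ on a small circle around it.

We use three standard facts [GL, Ch. 4]. The index is additive under products. For a finite-rank perturbation of $I$ it is the order of the zero of the determinant. It is at least $\dim\ker F$.

### 4.2. Proof of Theorem 2.1

(i) For small $r_0$ we can write $J\mathcal A(\kappa)=\mathcal K+E(\kappa)$ near $|\kappa|\le r_0$, with $\mathcal K$ of finite rank and $\|E\|\le\frac14$. Changing $r_0$ changes $N$ by a bounded amount, so we may assume $F$ is invertible on $|\kappa|=r_0$.

Let $\mathcal B_r$ be the spectral part of $\mathcal B$ above $r/(4|\mu|)$. On the annulus $r\le|\kappa|\le r_0$, the operator $E_r=E+\mu J(\mathcal B-\mathcal B_r)/\kappa$ has norm at most $\frac12$, and
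$$F=(I+X_r)(I+E_r),\qquad X_r=\Big(\mathcal K+\frac{J\mathcal P}{\kappa^2}+\frac{\mu J\mathcal B_r}{\kappa}\Big)(I+E_r)^{-1}.$$
The resonances in the annulus are the zeros of $d_r=\det(I+X_r)$, with the same multiplicities. Put $n=n_+(r/(4|\mu|),T_U)$, so that $\operatorname{rank}X_r\le n+C$.

The winding number $\nu_0$ of $d_r$ on $|\kappa|=r_0$ does not depend on $r$. Indeed, replacing $\mathcal B_r$ by convex combinations of $\mathcal B_r$ and $\mathcal B_{r'}$ gives a homotopy of non-vanishing functions on that circle. Let $\mathcal I(t)$ be the mean of $\ln|d_r|$ on $|\kappa|=t$. Jensen's formula for the annulus reads
$$\int_r^{r_0}N(t)\frac{dt}t=\mathcal I(r)-\mathcal I(r_0)+\nu_0\ln\frac{r_0}r .$$

On $|\kappa|=r_0$, the operator $(I+X_r)^{-1}=(I+E_r)F^{-1}$ is bounded uniformly in $r$. So $\mathcal I(r_0)\ge-C(n+1)$.

On $|\kappa|=r$, a fixed number of singular values of $X_r$ are $O(r^{-2})$. The following ones are bounded by $C\lambda_l(T_U)/r$, $1\le l\le n$. By Weyl's inequality,
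$$\mathcal I(r)\le C|\ln r|+Cn+\sum_l\ln^+\frac{\lambda_l(T_U)}r .$$
The last sum equals $\int_r^\infty n_+(t,T_U)\,dt/t$. This proves (i).

(ii) Let $\kappa$ be real with $J\mu\kappa<0$. Then
$$F(\kappa)=I+J\mathcal A(\kappa)+J\mathcal P/\kappa^2-|\mu|\,\mathcal B/|\kappa|$$
is self-adjoint. At $|\kappa|=r$ it has at least $n_+(Cr,T_U)-\operatorname{rank}\mathcal P$ negative eigenvalues. At $|\kappa|=r_0$ it has a fixed finite number of non-positive eigenvalues. The min-max values are continuous in $\kappa$. Hence the sum of $\dim\ker F(\kappa)$ over the segment is at least $n_+(Cr,T_U)-C$. For $\kappa>0$, this dimension is the multiplicity of the eigenvalue $z(i\kappa)$, by the Birman–Schwinger principle. Integrating in $r$ gives the last assertion. ∎

### 4.3. Proof of Theorem 2.2

The lower bounds follow from Theorem 2.1(ii) and Proposition 3.7. Since $N$ is non-increasing,
$$N(r)|\ln r|\le\int_{r^2}^{r_0}N(t)\frac{dt}t,\qquad N(r)\ln2\le\int_{r/2}^{r_0}N(t)\frac{dt}t .$$
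With Theorem 2.1(i) and Proposition 3.7, the first inequality gives (ii), and the second gives the upper bound in (iii). ∎

### 4.4. Proof of Theorem 2.3(i)

Take $h=x_3$, and mark with a superscript $0$ the objects attached to the field $(0,0,b)$. Choose the origin so that $U\ge c$ on $\mathbb B(0,\rho)$. Choose the gauge and $R>\rho$ so that $U$ and the matrix function $Y=\mathcal D-\mathcal D^0$ are supported in $\mathbb B=\mathbb B(0,R)$.

For compactly supported $g\in L^2$ we have $\sup_s\|\chi_sG_+g\|<\infty$. This follows from (3.4) for $s\le0$, and from $G_+=G_-+i\Gamma$ for $s>0$. Consider the relations
$$f=\psi+G_+^0Y\psi,\qquad\psi=f-G_+Yf. \tag{4.3}$$
The first defines a bounded map $\mathcal Z\to\mathcal Z^0$. The second defines a bounded map from $\{f\in\mathcal Z^0:Pf=PYf=0\}$ to $\mathcal Z$.

In both cases $f-\psi\in e^{\delta h}L^2$, with $\mathcal D(f-\psi)=Yf$ and $\mathcal D^0(f-\psi)=Y\psi$. By (3.1), the two maps are therefore mutually inverse between closed subspaces of finite codimension. By (4.3), the $L^2$ norms of $f$ and $\psi$ are then comparable on $\mathbb B$, and also on $3\mathbb B$.

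It follows that $n_+(s,T_U)\le n_+(cs,T^0_{\mathbb B})+C$. By [Ra, Lemma 3.5], $n_+(s,pWp)\sim\Phi(s)$ for bounded, compactly supported $W\ge0$ with $W\ge c$ on a disc. Hence $n_+(s,T_U)\le\Phi(s)(1+o(1))$.

Next take $f$ as in (1.3), with $g$ a polynomial of degree less than $n$. Since $\tilde\varphi$ is bounded and monomials are orthogonal for radial weights,
$$\|f\|_{L^2(3\mathbb B)}\le C^n\|f\|_{L^2(\mathbb B)},\qquad\|f\|_{\mathcal Z^0}^2\le C^nn!\,\|f\|_{L^2(\mathbb B)}^2 .$$
The corresponding $\psi$ form a space of dimension at least $n-C$ and satisfy the same inequalities. By (3.6),
$$\int_{\mathbb B(0,\rho)}|\psi|^2\ge\frac{\|\psi\|_{\mathcal Z}^2}{C^n\,n!}.$$
Thus $n_+(s,T_U)\sim\Phi(s)$.

Theorem 2.1 now gives $\int_r^{r_0}N(t)\,dt/t\sim\frac12|\ln r|\,\Phi(r)$. Compare this relation at $r$ and at $r^{1\pm\epsilon}$, use the monotonicity of $N$, and let $\epsilon\to0$. We obtain $N(r)\sim\Phi(r)$. ∎

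### 4.5. Proof of Theorem 2.3(ii)

By scaling we take $b_0=2$ and $A=(-x_2,x_1,w(x_\perp))$. Suppose $|\nabla w|\le2$. The proof of Proposition 1.2(a) then gives (1.2) for all $\psi\in C_0^\infty$, with absolute constants. Fix $\delta$ accordingly. By (3.2), $L$ is invertible, so $P=0$.

**Step 1: a holomorphic family of zero modes.** We have $\mathcal D=\sigma_3(-i\partial_3-\mathcal L-w)$, where $\mathcal L=-\sigma_3(\sigma_1\Pi_1+\sigma_2\Pi_2)$ acts in $L^2(\mathbb R^2,\mathbb C^2)$. This operator is skew-adjoint, and its non-zero spectrum has modulus at least $2$. Its kernel has the orthonormal basis
$$e_n=\big((\pi n!)^{-1/2}(x_1+ix_2)^ne^{-|x_\perp|^2/2},\ 0\big),\qquad n\ge0 .$$
Let $\pi_0$ be the orthogonal projection onto this kernel. For *complex* $w$ with $\|w\|_\infty<\delta/4$, define
$$(\Psi_wf)(\cdot,x_3)=\frac1{8\pi i}\oint_{|\xi|=\delta/2}e^{i\xi x_3}(\xi-\mathcal L-w)^{-1}f\,d\xi .$$
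The Neumann series in $w$ converges, and $\|\Psi_wf(\cdot,x_3)\|\le\frac12e^{\delta|x_3|/2}\|f\|$. For real $w$ we have $\mathcal D\Psi_wf=0$. By Lemma 3.2, $\Psi_w$ is then a contraction into $\mathcal Z$.

Let $\mathsf C=\{|x_\perp|<1,\ 0<x_3<1\}$. Let $\mathsf p_q$ be the orthonormal Legendre polynomials on $(0,1)$, and put $a_n=\|e_n\|_{L^2(|x_\perp|<1)}$. The functions $g_{n,q}=a_n^{-1}e_n(x_\perp)\mathsf p_q(x_3)$ are orthonormal in $L^2(\mathsf C)$. From now on $\ell\ge2K+4$ runs through the powers of $2$. Consider the determinant of size $\ell^2$
$$\Delta_\ell(w)=\det\Big[\langle\Psi_we_{n+q\ell},\,g_{n',q'}\rangle_{L^2(\mathsf C)}\Big]_{(n,q),(n',q')\in\{0,\dots,\ell-1\}^2}.$$
It is holomorphic in $w$. It is a minor of a contraction, so $|\Delta_\ell|\le1$. For real $w$, bounding it by the product of the singular values gives
$$|\Delta_\ell(w)|\le\lambda_{\ell^2/2}(T_{\mathsf C})^{\ell^2/4}. \tag{4.4}$$

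**Step 2: a triangular case.** Use polar coordinates $(\varrho,\theta)$ in the plane. Let $w_\ell=\eta(\varrho)\varrho^{-2K}e^{-i\ell\theta}$, where $\eta$ is smooth, $0\le\eta\le1$, $\eta=0$ near $0$ and $\eta=1$ on $[1,\infty)$. Then $\|w_\ell\|_K\le C\ell^K$. We claim that for small fixed $c_1>0$,
$$\ln|\Delta_\ell(tw_\ell)|\ge-C\ell^3\ln\ell\qquad\text{when }|t|=t_\ell:=c_1\ell^{-K-1}. \tag{4.5}$$

The operator $\mathcal L$ preserves total angular momentum, and $w_\ell$ lowers it by $\ell$. So the entry indexed by $(n,q),(n',q')$ vanishes unless $n=n'$, and only the term of order $q$ of the Neumann series contributes to it.

The integrand of that term has a pole of order at most $q+1$ at $\xi=0$. The term is therefore a polynomial in $x_3$ of degree at most $q$, with leading part
$$\frac{(itx_3)^q}{4\,q!}(\pi_0w_\ell)^qe_{n+q\ell}.$$
So the entry vanishes for $q'>q$, and the matrix is triangular. Its diagonal entries have modulus
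$$\frac{|t|^q}{4\,q!}\,|\langle x_3^q,\mathsf p_q\rangle|\;a_n\prod_{s=1}^q\omega_{n+s\ell},\qquad\omega_\nu:=\langle w_\ell e_\nu,e_{\nu-\ell}\rangle .$$

Here $|\langle x_3^q,\mathsf p_q\rangle|=q!^2/((2q)!\sqrt{2q+1})\ge8^{-q}$ and $a_n^2\ge e^{-1}/(n+1)!$. For $s\ell\le\nu<\ell^2$,
$$\omega_\nu\ge\frac{\int_1^\infty u^{\nu-\ell/2-K}e^{-u}du}{\sqrt{\nu!\,(\nu-\ell)!}}\ge\frac{\ell^{-2K}\,(\nu-\ell/2)!}{2\sqrt{\nu!\,(\nu-\ell)!}},$$
and
$$\frac{\nu!\,(\nu-\ell)!}{(\nu-\ell/2)!^2}=\prod_{l=1}^{\ell/2}\Big(1+\frac{\ell/2}{\nu-\ell+l}\Big)\le e^{\ell/s}.$$
Indeed the product is at most $2^\ell$ when $s=1$, and at most $e^{\ell/(4(s-1))}$ when $s\ge2$. Since $\sum_{s<\ell}1/s\le C\ln\ell$, each diagonal entry has modulus at least $\ell^{-C\ell}$. This proves (4.5).

**Step 3: return to real fields.** If $f$ is holomorphic in $|\zeta|<2$ and $|f|\le1$, then
$$\int_{-1}^1\ln|f(x)|\,dx\ge C\ln|f(\zeta)|\qquad\text{for }|\zeta|\le1, \tag{4.6}$$
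with an absolute constant. To see this, factor $f$ into a Blaschke product and a zero-free function. For the zero-free factor, (4.6) is Harnack's inequality. For a Blaschke factor with zero $a$, it says $\int_{-1}^1\mathcal G(x,a)dx\le C\,\mathcal G(\zeta,a)$, where $\mathcal G$ is the Green function of the disc. For $|a|\ge\frac32$ both sides are comparable to $2-|a|$. For $|a|\le\frac32$ the left side is bounded above and the right side is bounded below.

Let $\varepsilon=\delta/24$, and let $w^0\in\mathcal X_K$ satisfy $\|w^0\|_K<\varepsilon$. Let $\tau_\ell$ be independent and uniformly distributed on the unit circle, and put $W_\tau=\sum_\ell\tau_\ell t_\ell w_\ell$. For small $c_1$ we have $\|W_\tau\|_K<\varepsilon$. Set
$$w_{\zeta,\tau}=\zeta_1w^0+\zeta_2\operatorname{Re}W_\tau+\zeta_3\operatorname{Im}W_\tau,\qquad|\zeta_1|,|\zeta_2|,|\zeta_3|<2 .$$

Multiply all terms of $W_\tau$ except the $\ell$-th by a common complex number. The sub-mean value inequality in that number, the rotation invariance of the $\tau_{\ell'}$, and (4.5) give
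$$\mathbb E\ln|\Delta_\ell(W_\tau)|\ge\mathbb E\ln|\Delta_\ell(\tau_\ell t_\ell w_\ell)|\ge-C\ell^3\ln\ell .$$
Now $W_\tau=w_{(0,1,i),\tau}$. Apply (4.6) successively in $\zeta_1,\zeta_2,\zeta_3$. The non-negative functions
$$\Theta_\ell=-\frac{\ln|\Delta_\ell(w_{\zeta,\tau})|}{\ell^3\ln\ell}$$
then satisfy $\mathbb E\int_{[-1,1]^3}\Theta_\ell\,d\zeta\le C$. By Fatou's lemma and the convergence of $\sum_\ell(\ln\ell)^{-2}$ over powers of $2$,
$$\liminf_\ell\Theta_\ell<\infty,\qquad\Theta_\ell=O(\ln^2\ell) \tag{4.7}$$
for almost every $(\zeta,\tau)$ with $\zeta\in[-1,1]^3$. Taking $\zeta$ near $(1,0,0)$, we get real functions $w$ satisfying (4.7) arbitrarily close to $w^0$.

**Step 4: conclusion.** Fix such a $w$. By (3.5) and (3.6), $\lambda_n(T_U)\ge c\,\lambda_n(T_{\mathsf C})^{1/\vartheta}$ for some $\vartheta>0$. With (4.4),
$$\lambda_{\ell^2/2}(T_U)\ge\exp\big(-C(1+\Theta_\ell)\,\ell\ln\ell\big).$$
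By Theorem 2.1(ii),
$$N(r)\ge\tfrac12\ell^2-C\qquad\text{whenever }|\ln r|\ge C(1+\Theta_\ell)\,\ell\ln\ell .$$
Along a subsequence on which $\Theta_\ell$ is bounded, this gives $N(r)\ge c\,\Phi(r)^2$. For an arbitrary small $r$, (4.7) allows $\ell\ge c|\ln r|/(\ln|\ln r|)^3$, which gives the second estimate. ∎

## 5. Resonances near $\pm m$ of the Dirac operator

### 5.1. Resonances

Let $z=\pm\sqrt{m^2+k^2}$. Since $D_0^2=\mathcal D^2+m^2$, for $\operatorname{Im}k>0$ we have
$$(D_0-z)^{-1}=\begin{pmatrix}(z+m)R_0(k)&S(k)\\ S(k)&(z-m)R_0(k)\end{pmatrix},\qquad S(k)=\frac{G_+(k)+G_-(-k)}2 .$$
This formula provides the continuation. The poles of $G_+(k)$ and $G_-(-k)$ cancel, so $S$ is holomorphic at $0$.

Let $\iota_+$ and $\iota_-$ be the inclusions of $\mathbb C^2$ as the upper and lower halves of $\mathbb C^4$. Since $z=\pm m+O(k^2)$, formula (4.1) shows that the singular part at $k=i\kappa=0$ is
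$$\pm m\,\iota_\pm\Big(\frac\Gamma\kappa+\frac{2P}{\kappa^2}\Big)\iota_\pm^* .$$
So $|V|^{1/2}(D_0-z)^{-1}|V|^{1/2}$ has the form (4.2), with $\mu=\pm m$ and $\mathcal B=|V|^{1/2}\iota_\pm\Gamma\iota_\pm^*|V|^{1/2}$. By Lemma 3.2, $\mathcal B$ has the same non-zero eigenvalues as $T_U$, where $U=\iota_\pm^*|V|\iota_\pm$. For small $\kappa>0$ the point $z$ lies in $(-m,m)$, so $\mathcal A(\kappa)$ is again self-adjoint for real $\kappa$. Resonances and their multiplicities are defined as in §4.1.

### 5.2. Proof of Theorems 2.1–2.3

Section 4.2 used only the form (4.2), so it proves Theorem 2.1 for $D$. Sections 4.3–4.5 used only Theorem 2.1 and estimates on $T_U$. They therefore prove Theorems 2.2 and 2.3 at both thresholds. ∎

## 6. Appendix: proof of Proposition 1.2

(a), (b) Let $\psi=(u,v)\in C_0^\infty$ be supported outside a large ball, and let $\psi_\downarrow=(0,v)$. We have
$$X^2:=\|\mathcal D\psi_\downarrow\|^2\ge\|(\Pi_1-i\Pi_2)v\|^2=\|(\Pi_1+i\Pi_2)v\|^2+2\int B_3|v|^2 .$$
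In case (b), the middle term is also bounded below by $\inf_{x_3}\zeta(B_3(\cdot,x_3))\,\|v\|^2$. So in both cases there are $\zeta>0$ and $\theta<1$ such that $X^2\ge\zeta\|v\|^2$, and $|B_\perp|\le\theta\zeta$ on the support of $\psi$.

By (1.1), $\langle\mathcal D\psi,\mathcal D\psi_\downarrow\rangle=X^2-\int(B_1+iB_2)u\bar v$. Hence $X^2\le\|\mathcal D\psi\|X+\theta\sqrt\zeta\,\|u\|X$, and
$$\|v\|\le\zeta^{-1/2}\|\mathcal D\psi\|+\theta\|u\| .$$
Since $\langle\sigma_3\psi,\psi\rangle=\|u\|^2-\|v\|^2$, this gives (1.2), with constants depending only on $\zeta$ and $\theta$.

(c) The unit vector field $\mathbf n=B^0/|B^0|$ is Lipschitz. Let $\mathsf q=\frac12(1-\sigma\cdot\mathbf n)$. Write $|B|=-i\,\mathbf n\cdot(\Pi\times\Pi)$ and integrate by parts. As the map $\xi\mapsto\mathbf n\times\xi$ has norm one on $\mathbb C^3$,
$$\int|B||\psi|^2\le\|\Pi\psi\|^2+C\|\Pi\psi\|\|\psi\|,$$
with $C$ independent of $\lambda$. Since $\sigma\cdot B=|B|(1-2\mathsf q)$, formula (1.1) gives
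$$2\int|B||\mathsf q\psi|^2\le\|\mathcal D\psi\|^2+C\|\Pi\psi\|\|\psi\| .$$

Suppose $\|\psi\|=1$ and $\|\mathcal D\psi\|\le1$. Then $\|\Pi\psi\|^2\le1+C\lambda$, so $\|\mathsf q\psi\|^2\le C\lambda^{-1/2}$. Finally $(1-\mathsf q)\,\mathsf j\,(1-\mathsf q)=(\mathbf n\cdot\nabla h)(1-\mathsf q)$. Therefore
$$\langle\mathsf j\psi,\psi\rangle\ge\inf\mathbf n\cdot\nabla h-C\lambda^{-1/4},$$
which is positive for large $\lambda$. ∎
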